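\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PC}{\mathcal{P}_\bot}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\dG}{\delta_\Gamma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jp}[1]{\langle#1\rangle}

\begin{document}
\title{Rotating growth spirals in the Burton--Cabrera--Frank model with surface diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free boundary problem of Burton, Cabrera and Frank for a crystal step that is pinned at a screw dislocation and fed by diffusing adatoms is considered on the whole plane. Existence of a rigidly rotating, asymptotically Archimedean spiral is proved in two regimes. The first is small supersaturation with arbitrary attachment kinetics, local equilibrium included. The second contains all supersaturations if attachment is slow, and all large supersaturations for any finite attachment rate. Growth rate and step spacing are determined with exact leading constants. This yields the parabolic growth law, the linear growth law and, for slow attachment, the transition between them. The proofs rest on linear estimates that are uniform in the parameters and on a fixed-point argument.
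\end{abstract}

\noindent\textbf{MSC2020:} 35R35, 35B36, 53E10, 74N05.\\
\noindent\textbf{Keywords:} crystal growth, spiral steps, Gibbs--Thomson law, rotating waves, back-stress effect.

\section{Introduction}

We study a crystal face that grows by the advance of a single step $\Gamma(t)\subset\R^2$. One end of the step is pinned at a screw dislocation at the origin. Atoms arrive on the face, diffuse on it, and either evaporate or attach to the step. In the quasi-static model of \textsc{Burton}, \textsc{Cabrera} and \textsc{Frank} \cite{BCF}, the excess concentration $U$ of adatoms and the step satisfy
\begin{equation}\label{sys:physical}
\left\{\begin{aligned}
D\Delta U-U/\tau+F&=0 &&\text{in }\R^2\setminus\Gamma(t),\\
D\,[\partial_nU]&=V &&\text{on }\Gamma(t),\\
U&=d_0\kappa+V/k &&\text{on }\Gamma(t);
\end{aligned}\right.
\end{equation}
compare \cite[(1), (2), (6)]{KP}. The normal $n$ points to the lower terrace, $V$ is the normal velocity, $\kappa$ the curvature, and $[\partial_nU]$ the normal derivative on the lower terrace minus that on the upper one. The positive constants $D$, $\tau$, $F$ and $d_0$ are the diffusivity, the lifetime of an adatom, the net deposition rate and the capillary length. The attachment rate is $k\in(0,\infty]$, where $k=\infty$ means local equilibrium at the step.

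The basic assertion of the theory of spiral growth is that \eqref{sys:physical} has a solution whose step rotates rigidly,
\[
\Gamma(t)=e^{-i\omega t}\,\Gamma\subset\mathbb{C}=\R^2 ,
\]
and looks like an Archimedean spiral far from the dislocation. The face then gains $R=\omega/2\pi$ layers per unit time. This rate is predicted to be quadratic in $F$ for small $F$ and linear for large $F$.

In \cite{BCF} and in the work of \textsc{Cabrera} and \textsc{Levine} \cite{CL}, the shape of the spiral is not computed from \eqref{sys:physical}. It is computed from the local law
\begin{equation}\label{eq:eikonal}
V=v_\infty(1-r_c\kappa)
\end{equation}
with constants $v_\infty$ and $r_c$, which gives a spacing of about $19r_c$ between the turns. In \eqref{sys:physical}, however, the turns compete for the same adatoms and deplete the core. This \emph{back-stress effect} was treated in approximate theories by \textsc{Cabrera} and \textsc{Coleman} \cite{CC} and by \textsc{Surek}, \textsc{Hirth} and \textsc{Pound} \cite{SHP}, with boundary integrals by \textsc{van der Eerden} \cite{vdE}, and with phase-field simulations by \textsc{Karma} and \textsc{Plapp} \cite{KP}. The rigorous results known to us concern local laws. \textsc{Forcadel}, \textsc{Imbert} and \textsc{Monneau} \cite{FIM} constructed the rotating spiral of \eqref{eq:eikonal} and studied convergence to it. \textsc{Li} and \textsc{Scheel} \cite{LS} treated spirals anchored at a disc, and \textsc{Mitake} and \textsc{Tran} \cite{MT} studied growth rates in a level-set formulation. To our knowledge, existence of a rotating spiral for the coupled problem \eqref{sys:physical} has not been shown for any choice of the parameters.

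Here we prove existence, together with the growth laws, in two regimes. For slow attachment they cover every $F>0$. For any finite $k$ they cover all $F$ outside a compact interval, and for $k=\infty$ they cover small $F$. The remaining parameters are not treated; see Remark~\ref{rem:gap}.

System \eqref{sys:physical} is not a regular perturbation of \eqref{eq:eikonal} in either regime. If $k=\infty$, the equation for $V$ degenerates far from the origin into an integral equation of the first kind. If $F$ is large, very many turns lie within one diffusion length, and the concentration is highly sensitive to changes of $V$. We therefore proceed as follows. First we solve \eqref{eq:eikonal} with a variable driving force by shooting, as is done for constant force in \cite{LS}. Along the resulting curve we solve a \emph{linear} problem that contains the stiff part of the coupling, and we read off a new driving force. For small $F$, the linear problem is controlled by resolvent estimates in the Wiener algebra. In the second regime, we split all fields into their angular mean, which is known explicitly for a rotating solution, and a purely periodic part, which we show to be small. Splittings of this type, and the use of parameter-uniform resolvent estimates and Wiener algebra norms in a fixed-point argument, are known from the theory of time-periodic viscous flow; see \textsc{Eiter} and \textsc{Kyed} \cite{EK}.

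\section{Main results}

We measure lengths in units of the diffusion length $x_s=\sqrt{D\tau}$, velocities in units of $Dd_0/x_s^2$, and put $c=Ux_s/d_0$. Two parameters remain, the supersaturation and the kinetic length
\[
\sigma=\frac{F\tau x_s}{d_0}>0,\qquad \beta=\frac{D}{kx_s}\geq0 .
\]

A \emph{spiral} is a curve $\Gamma=\{re^{i\Theta(r)}: r\geq0\}$ with $\Theta(0)=0$ whose arclength parametrization $\gamma$ belongs to $C^2([0,\infty))$ and satisfies $r_s>0$. Functions on $\Gamma$ are regarded as functions of the arclength $s$ or of $r$. A subscript $s$ and a prime denote the respective derivatives. We write $\gamma_s=e^{i(\Theta+\varphi)}$ with $|\varphi|<\pi/2$, and
\[
m=r\cos\varphi,\qquad h=r\sin\varphi .
\]
The spiral is called \emph{regular} if, for some $\Lambda\geq1$,
\begin{equation}\label{eq:regular}
\Lambda^{-1}\min(r,1)\leq m\leq\Lambda,\qquad
\Lambda^{-1}\min(r^2,r)\leq h\leq\Lambda r^2,\qquad |\kappa|\leq\Lambda .
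\end{equation}
In this case $\Theta$ has an inverse $\theta\mapsto r(\theta)$ on $[0,\infty)$. The spiral is \emph{Archimedean with pitch} $\lambda>0$ if
\[
\lim_{\theta\to\infty}\big(r(\theta+t)-r(\theta)\big)=\frac{\lambda t}{2\pi}\qquad\text{for all }t>0.
\]

With $n=-i\gamma_s$, the normal velocity of $e^{-i\omega t}\Gamma$ equals $\omega m$. Let $\dG$ denote the arclength measure on $\Gamma$. A \emph{rotating solution} is a triple $(\omega,\Gamma,c)$ consisting of a number $\omega>0$, a regular spiral $\Gamma$ and a bounded continuous function $c$ such that
\begin{equation}\label{sys:main}
\left\{\begin{aligned}
-\Delta c+c&=\sigma-V\dG &&\text{in }\mathcal{D}'(\R^2),\\
c&=\kappa+\beta V &&\text{on }\Gamma,\\
V&=\omega m &&\text{on }\Gamma.
\end{aligned}\right.
\end{equation}
Its growth rate is $R=\omega/2\pi$. The step is embedded and advances at every point other than the origin. By the jump relation for single-layer potentials, the rescaled equations \eqref{sys:physical} hold classically away from the origin.

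Our first result describes the far field for all values of the parameters.

\begin{thm}\label{thm:farfield}
Let $\sigma>0$ and $\beta\geq0$. The spiral of every rotating solution is Archimedean, and its pitch satisfies
\begin{equation}\label{eq:dispersion}
\sigma=R\Big(\beta\lambda+\frac\lambda2\coth\frac\lambda2\Big).
\end{equation}
\end{thm}

Let $\Omega_0$ be the angular velocity of the spiral of the local law $V=1-\kappa$; see Lemma~\ref{lem:local}. Numerically, $\Omega_0\approx0.33096$ and $2\pi/\Omega_0\approx18.98$; see \cite[Remark~1.5]{FIM}. In the two existence theorems below, the constants implied by $O(\cdot)$ are absolute.

\begin{thm}\label{thm:small}
There is $\sigma_0>0$ such that for all $\sigma\in(0,\sigma_0]$ and all $\beta\geq0$ there exists a rotating solution with
\[
R=\frac{\Omega_0\,\sigma^2}{\pi(2\beta+1)}\big(1+O(\sigma)\big),\qquad
\lambda=\frac{2\pi}{\Omega_0\sigma}\big(1+O(\sigma)\big).
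\]
\end{thm}

\begin{thm}\label{thm:kinetic}
There is $\varepsilon_0>0$ such that for all $\sigma,\beta>0$ with
\[
\varepsilon:=\big(\beta^3(\beta+\sigma)\big)^{-1/4}\leq\varepsilon_0
\]
there exists a rotating solution. With $\sigma_1=\pi\beta/\Omega_0$, it satisfies
\[
R=\frac{2\sigma^2}{\big(\sqrt{\sigma_1}+\sqrt{\sigma_1+2\sigma}\big)^2}\big(1+O(\varepsilon)\big),\qquad
\lambda=\Big(\frac{2\pi}{\Omega_0\beta R}\Big)^{1/2}\big(1+O(\varepsilon)\big).
\]
In particular, if $\beta\geq1/\varepsilon_0$, a rotating solution exists for every $\sigma>0$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:small} is the parabolic law of \cite{BCF}, with the spacing $19r_c$ of \cite{CL}, where $r_c=d_0/(F\tau)$. The rate in Theorem~\ref{thm:kinetic} is parabolic for $\sigma\ll\beta$ and linear for $\sigma\gg\beta$. For fixed $\beta>0$ and $\sigma\to\infty$ we obtain $R/\sigma\to1$, and the spacing in the original units is asymptotic to $(2\pi d_0k/(\Omega_0F))^{1/2}$. This is the $F^{-1/2}$ law predicted in \cite{vdE,KP}. The back stress is dominant in this limit: the mean concentration $\sigma-R$ is only of order $\sqrt{\sigma}$.
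\end{rem}

\begin{rem}\label{rem:gap}
We do not prove existence if both $\sigma>\sigma_0$ and $\beta^3(\beta+\sigma)<\varepsilon_0^{-4}$. In particular, the $F^{-1/3}$ law for the spacing at $\beta=0$ and large $\sigma$, predicted in \cite{CC,KP}, remains open. Uniqueness and stability of the solutions are not addressed.
\end{rem}

\section{Preliminaries}

The letter $C$ denotes positive constants that may change from line to line. Unless indicated otherwise, they depend at most on $\Lambda$ in \eqref{eq:regular}. The supremum norm is denoted by $\norm{\cdot}$, and $\jp{\xi}=(1+\xi^2)^{1/2}$. With the modified Bessel function $K_0$, we put
\[
G(x)=\frac1{2\pi}K_0(|x|),\qquad G_\mu(x)=G(\mu x).
\]
Then $G_\mu$ is the fundamental solution of $-\Delta+\mu^2$ in $\R^2$. As a function on $\R$, $G$ has the Fourier transform $1/(2\jp\xi)$.

On every spiral we have
\begin{equation}\label{eq:geometry}
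m\dd s=r\dd r,\qquad \Theta_s=\frac h{r^2},\qquad \kappa=\Theta_s+\varphi_s,\qquad h_s=\kappa m,\qquad m_s=1-\kappa h .
\end{equation}
The \emph{angular mean} and the \emph{purely periodic part} of a function $f$ on $\R^2$ are
\[
\PP f(x)=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta}x)\dd\theta,\qquad \PC f=f-\PP f .
\]
These projections extend to distributions and commute with $\Delta$ and with convolution by $G_\mu$. For a function $g$ on $\Gamma$, the first identity in \eqref{eq:geometry} gives
\begin{equation}\label{eq:mean}
\PP(g\dG)=g\rho,\qquad \rho:=\frac1{2\pi m},
\end{equation}
where $g\rho$ is understood as a radial function on $\R^2$. For a regular spiral, $C^{-1}\leq\rho\leq C(1+1/r)$.

\begin{lem}\label{lem:geometry}
Let $\Gamma$ be a regular spiral.
\begin{enumerate}
\item[(i)] We have $C^{-1}\leq\Theta'\leq C$ and $0<\Theta_s,\ \frac\pi2-\varphi\leq C/(1+r)$.
\item[(ii)] We have $|\gamma(s)-\gamma(t)|\geq C^{-1}\min(|s-t|,1)$.
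\item[(iii)] The length of $\Gamma$ inside any disc of radius $t$ is at most $C(t+t^2)$.
\item[(iv)] Let $|g|\leq1$ on $\Gamma$. Then $G_\mu*(g\dG)$ is bounded in $C^{1/2}(\R^2)$ and in $H^1$ of every unit disc, locally uniformly in $\mu>0$. If $\mu\geq1$, then $\norm{G_\mu*(g\dG)}\leq C/\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $\Theta'=h/(rm)$, $\cos\varphi=m/r$ and \eqref{eq:regular}.

Suppose that $d=|\gamma(s)-\gamma(t)|$ is small and $s>t$. The radii of the two points differ by at most $d$. By (i), the increment $\Delta\Theta$ is at most $Cd\leq\pi/2$. Hence $r(s)\Delta\Theta\leq Cd$ and $s-t\leq d+r(s)\Delta\Theta\leq Cd$. This proves (ii). It implies (iii) for small discs, and the general case follows by covering.

By (iii) and a dyadic decomposition, $\norm{G_\mu*\dG}\leq C(\mu^{-1}+\mu^{-2})$. In the same way, the gradient of the potential in (iv) is at most $C(\mu)\log(2+1/\operatorname{dist}(x,\Gamma))$. This function is bounded in $L^4$ of every unit disc, and Morrey's inequality yields (iv).
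\end{proof}

\begin{lem}\label{lem:comparison}
Let $\Gamma$ be regular, $a>0$, $b\geq0$, and let $\nu=b\dG$ or $\nu=b\rho$. Consider $L=-\Delta+a^2+\nu$ on bounded continuous functions in $H^1_{\mathrm{loc}}(\R^2)$. Then $Lz\leq0$ implies $z\leq0$. Moreover, $Lz=f$ has a unique solution for every measure $f$ such that $|f|$ is bounded by a multiple of $\rho+\dG$.
\end{lem}

\begin{proof}
Test $Lz\leq0$ with $z_+\zeta^2$, where $\zeta$ has compact support. This gives $a^2\int z_+^2\zeta^2\leq\int z_+^2|\nabla\zeta|^2$. Letting $\zeta\to e^{-a|x|/2}$, we find $z_+=0$.

To prove existence, solve the Dirichlet problem in large discs by the Lax--Milgram lemma. The solutions are dominated by the bounded supersolution $G_a*|f|$, and they are bounded in $H^1_{\mathrm{loc}}$. A weak limit satisfies $z=G_a*(f-z\nu)$ and is therefore continuous.
\end{proof}

\section{The local problem}

In this section we solve the local law with a variable driving force $J=J(r)$ from the set
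\[
\JJ=\big\{J\in C([0,\infty)) : \norm{J-1}\leq\tfrac16\big\}.
\]
We equip $C([0,\infty))$ with the topology of locally uniform convergence.

\begin{lem}\label{lem:local}
For each $J\in\JJ$ there is exactly one pair of a number $\Omega>0$ and a spiral $\Gamma^J$ with $h>0$ for $r>0$ such that
\begin{equation}\label{eq:local}
\kappa+\Omega m=J .
\end{equation}
We have $\frac18<\Omega<2$, and $\Gamma^J$ is regular with an absolute constant $\Lambda$. The number $\Omega$ and the parametrization $\gamma\in C^2_{\mathrm{loc}}([0,\infty))$ depend continuously on $J$. If $\Omega_0$ denotes the number that belongs to $J=1$, then
\begin{equation}\label{est:Omega}
\inf J\leq\sqrt{\Omega/\Omega_0}\leq\sup J .
\end{equation}
If $\Gamma^J$ is Archimedean with pitch $\lambda$, then
\begin{equation}\label{est:pitch}
\inf J\leq\frac{\Omega\lambda}{2\pi}\leq\sup J .
\end{equation}
\end{lem}

\begin{proof}
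By \eqref{eq:geometry}, equation \eqref{eq:local} is equivalent to
\begin{equation}\label{eq:ode}
h'=r\kappa,\qquad \kappa=J-\Omega m,\qquad m=\sqrt{r^2-h^2},
\end{equation}
and the spiral is recovered from $\Theta'=h/(rm)$. The function $p=h/r$ has to satisfy
\[
p(r)=\frac1r\int_0^r t\Big(J(t)-\Omega t\sqrt{1-p(t)^2}\Big)\dd t ,
\]
and this defines a contraction near $r=0$. For each $\Omega>0$ we thus obtain a unique solution, which exists as long as $|h|<r$ and depends continuously on $\Omega$. It satisfies
\begin{equation}\label{est:ode}
\tfrac5{12}r^2-\tfrac13\Omega r^3\leq h\leq\tfrac7{12}r^2,\qquad (m^2)'=2r(1-\kappa h).
\end{equation}
We make three observations.
\begin{enumerate}
\item[(a)] We have $h>0$ for $0<\Omega r<\frac54$, and $h'<0$ at every zero of $h$ with $\Omega r>\frac76$. So $h$ changes sign at its first positive zero and stays negative afterwards.
\item[(b)] Suppose that $h>0$ and $\Omega m>\frac76$ at some point. As long as $h\geq0$, the function $m$ then increases and $\kappa$ stays below a negative constant. Hence $h$ becomes negative.
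\item[(c)] Suppose that $h>0$ and $(1+\Omega)m<\frac1{20}$ at some $r\geq\frac32$. From there on $\kappa h>1.1$, and $m$ decreases to zero at a finite radius.
\end{enumerate}
Let $S_-$ be the set of all $\Omega$ for which $h$ takes a negative value, and $S_+$ the set of those for which (c) occurs. These sets are open and disjoint. If a positive solution ceases to exist, then $m\to0$ at a radius $r\geq\frac{12}7$, so $\Omega\in S_+$. Therefore the solution is global and positive if and only if $\Omega\notin S_-\cup S_+$.

If $\Omega\leq\frac18$, the lower bound in \eqref{est:ode} shows that the solution is positive and cannot reach $r=4$. Thus $\Omega\in S_+$. If $\Omega\geq2$, then either $h$ has a zero in $(0,1]$ or $\Omega m(1)>\frac76$. Thus $\Omega\in S_-$. By connectedness, some $\Omega\in(\frac18,2)$ lies in neither set.

For such $\Omega$, (b) gives $\Omega m\leq\frac76$, and (c) gives $m\geq\frac1{60}$ for $r\geq\frac32$. From \eqref{est:ode} we get $m\geq r/3$ for $r\leq\frac32$, and $h\geq r^2/60$ for $\Omega r\leq\frac65$. For $\Omega r\geq\frac65$ we have $m\leq\frac{35}{36}r$ and hence $h\geq r/5$. This proves \eqref{eq:regular}.

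Let $h_1,h_2$ be global positive solutions of \eqref{eq:ode} with data $(J_1,\Omega_1)$ and $(J_2,\Omega_2)$. Their difference $d=h_1-h_2$ satisfies $d(0)=0$ and
\[
d'=r\big(J_1-J_2+(\Omega_2-\Omega_1)m_2\big)+r\Omega_1\frac{h_1+h_2}{m_1+m_2}\,d .
\]
The bracket cannot be nonnegative everywhere and bounded away from zero at infinity, since $d$ would then grow at least quadratically, whereas $|d|<r$. With $J_1=J_2$, this proves uniqueness. Dilating the spiral for $J=1$ by the factor $1/j$ gives a solution with data $(j,j^2\Omega_0)$. We compare with this solution for $j=\sqrt{\Omega/\Omega_0}$ and obtain \eqref{est:Omega}. Continuity in $J$ follows from the uniform bounds, the Arzel\`a--Ascoli theorem and uniqueness.

Finally, integration of \eqref{eq:local} along the curve gives $\Theta+\varphi+\Omega r^2/2=\int_0^sJ\dd s$. For an Archimedean spiral, $\Theta=o(s)$ and $r^2/(2s)\to\lambda/(2\pi)$. This yields \eqref{est:pitch}.
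\end{proof}

\section{Linear theory}

Sections~\ref{sec:flat} and~\ref{sec:step} prepare the proof of Theorem~\ref{thm:small}. Sections~\ref{sec:periodic} and~\ref{sec:robin} prepare that of Theorem~\ref{thm:kinetic}.

\subsection{The straight step}\label{sec:flat}

For $q\in[0,1]$ and bounded functions $w$ on $\R$ we set
\[
Aw(s)=(1-q)w(s)+2q\int_\R G(s-t)w(t)\dd t .
\]
This is convolution with a probability measure, and its symbol is $\widehat A(\xi)=1-q+q/\jp\xi$. Functions $w$ on $[0,\infty)$ are always extended to $s<0$ by the constant $w(0)$. All constants in this subsection are independent of $q$.

\begin{lem}\label{lem:wiener}
Let $0<\eta\leq1$ and $H_0\geq\eta$. Let $\KK$ be the function with Fourier transform $M(\xi)=(\widehat A(\xi)-i\xi/H_0)^{-1}$. Then
\[
\int_\R\jp s|\KK(s)|\dd s\leq C(\eta)H_0,\qquad \norm{\KK*f}\leq C(\eta)\norm f_{C^2}.
\]
\end{lem}

\begin{proof}
Since $|M|^{-1}\geq\max(\jp\xi^{-1},|\xi|/H_0)$, we have
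\[
|M|\leq\min\big(\jp\xi,\,C(\eta)H_0/\jp\xi\big).
\]
In particular, $1/H_0\leq C(\eta)|M|^{-1}$. Moreover, $|\widehat A'|+|\widehat A''|\leq C\widehat A\leq C|M|^{-1}$. It follows that $|M'|+|M''|\leq C(\eta)|M|$. Hence $\norm M_{H^2(\R)}\leq C(\eta)H_0$ and $\norm{\jp\xi^{-2}M}_{H^2(\R)}\leq C(\eta)$. By Plancherel's theorem and the Cauchy--Schwarz inequality, the first bound gives the estimate of $\KK$. The second shows that $\jp\xi^{-2}M$ is bounded in the Wiener algebra, and we apply this multiplier to $f-f_{ss}$.
\end{proof}

Next we allow a slowly varying coefficient $H\geq0$. For functions on $[0,\infty)$ we define
\[
[f]_H=\inf\big\{\norm{(1+H)f_1}+\norm{f_2}_{C^2} : f=f_1+f_2\big\}.
\]

\begin{lem}\label{lem:apriori}
There is $\delta>0$ with the following property. Let $H\geq0$ be $\delta$-Lipschitz on $[0,\infty)$ with $H(0)=0$ and $\liminf_{s\to\infty}H\geq1$. Then every bounded $C^1$ solution of $w_s=H(Aw-f)$ satisfies $\norm w\leq C[f]_H$.
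\end{lem}

\begin{proof}
Write $f=f_1+f_2$ and $N=\norm{(1+H)f_1}+\norm{f_2}_{C^2}$. Extend $H$ and $f_1$ to $\R$ by zero, and extend $f_2$ with comparable $C^2$ norm. The equation then holds on $\R$. Let $\eta\in(0,1)$ and $s_0\geq0$.

First assume $H_0:=H(s_0)\geq\eta$. We have
\[
Aw-\frac{w_s}{H_0}=\frac H{H_0}f_1+f_2+\Big(1-\frac H{H_0}\Big)(Aw-f_2).
\]
The right-hand side grows at most linearly, so $w$ is its convolution with $\KK$. The first term is bounded by $N/H_0$, and $|1-H/H_0|\leq\delta|s-s_0|/H_0$. Lemma~\ref{lem:wiener} therefore gives
\begin{equation}\label{est:far}
|w(s_0)|\leq C(\eta)\big(N+\delta\norm w\big).
\end{equation}

Now assume $H(s_0)<\eta$, and let $s_1>s_0$ be the first point with $H(s_1)=\eta$. For $s\in[s_0,s_1]$ and $t\in\R$, the equation yields $|w_s(t)|\leq(\eta+\delta|t-s|)(\norm w+N)$. Consequently, $g=f+w-Aw$ satisfies
\[
|g|\leq N+C(\eta+\delta)(\norm w+N)\qquad\text{on }[s_0,s_1].
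\]
Since $w_s=H(w-g)$, the value $w(s_0)$ is a weighted average of $w(s_1)$ and of the values of $g$ on $[s_0,s_1]$. Estimate \eqref{est:far} applies at $s_1$.

In both cases, $|w(s_0)|\leq C(\eta)N+(C\eta+C(\eta)\delta)\norm w$. We choose first $\eta$ and then $\delta$ so small that the last term can be absorbed.
\end{proof}

\subsection{The curved step}\label{sec:step}

Let $J\in\JJ$ and $0<\sigma\leq1$. In this subsection $\gamma$, $s$, $r$, $m$, $h$ and $\kappa$ refer to the dilated spiral $\Gamma=\sigma^{-1}\Gamma^J$, and all constants are absolute. We set
\[
H=\Omega\sigma^2h .
\]
Then $H(0)=0$ and $H\to\infty$ as $s\to\infty$. By \eqref{eq:geometry} and Lemma~\ref{lem:local},
\begin{equation}\label{est:H}
|H_s|\leq C\sigma^2,\qquad H\leq2\sigma^2r,\qquad H\geq C^{-1}\sigma^2r\quad\text{if }\sigma r\geq1 .
\end{equation}
The analogue of $A$ on $\Gamma$ is
\begin{equation}\label{eq:AGamma}
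A_\Gamma w(s)=(1-q)w(s)+2q\int_0^\infty G\big(\gamma(s)-\gamma(t)\big)w(t)\dd t+2q\,w(0)\int_{-\infty}^0G(s-t)\dd t .
\end{equation}
The last term is artificial. It will vanish for the solution of the nonlinear problem.

\begin{lem}\label{lem:curved}
We have $[(A_\Gamma-A)w]_H\leq C\sigma\norm w$.
\end{lem}

\begin{proof}
The operator $A_\Gamma-A$ has the kernel $2qE(s,t)$ on $[0,\infty)^2$, where $E(s,t)=G(\gamma(s)-\gamma(t))-G(s-t)$. Choose $\chi\in C_0^\infty((-1,1))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-\frac12,\frac12]$. We split $E$ by means of the factor $\chi(\sigma(s-t))$.

Let $|s-t|\leq1/\sigma$, and let $\alpha$ be the oscillation of the tangent angle $\Theta+\varphi$ between $s$ and $t$. The curvature bound gives $\alpha\leq C\sigma|s-t|$, and Lemma~\ref{lem:geometry}(i) gives $\alpha\leq C/(1+\sigma r(s))$. Together with Lemma~\ref{lem:geometry}(ii), we have
\[
\max\big(1-\tfrac12\alpha^2,\,C^{-1}\big)|s-t|\leq|\gamma(s)-\gamma(t)|\leq|s-t| .
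\]
Since $|x||\nabla G(x)|\leq Ce^{-|x|/2}$, we conclude
\[
|E(s,t)|\leq C\alpha^2e^{-|s-t|/C}\leq\frac{C\sigma|s-t|}{1+\sigma r(s)}\,e^{-|s-t|/C}.
\]
By \eqref{est:H}, this part of the kernel contributes a function $f_1$ with $(1+H)|f_1|\leq C\sigma\norm w$.

If $|s-t|\geq1/(2\sigma)$, then $|\gamma(s)-\gamma(t)|\geq1/(C\sigma)$. At such distances $G$ and its first two derivatives are exponentially small. Since $|\gamma_{ss}|\leq C$, Lemma~\ref{lem:geometry}(iii) shows that the remaining part contributes a function $f_2$ with $\norm{f_2}_{C^2}\leq Ce^{-1/(C\sigma)}\norm w$.
\end{proof}

\begin{lem}\label{lem:step}
There is $\sigma_0>0$ such that for $\sigma\leq\sigma_0$, $q\in[0,1]$ and $J\in\JJ$ the equation
\begin{equation}\label{eq:step}
w_s=H(A_\Gamma w-1)+\Omega\sigma\qquad\text{on }[0,\infty)
\end{equation}
has a unique bounded $C^1$ solution. It satisfies $\norm w\leq C$ and $\norm{w-A_\Gamma w}\leq C\sigma$.
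\end{lem}

\begin{proof}
Let $H_j=\min(H,j)$ for $1\leq j\leq\infty$, so that $[\,\cdot\,]_{H_j}\leq[\,\cdot\,]_H$. For small $\sigma$, Lemmas~\ref{lem:apriori} and~\ref{lem:curved} show that bounded solutions of
\begin{equation}\label{eq:truncated}
v_s=H_j(A_\Gamma v-f)
\end{equation}
satisfy $\norm v\leq C[f]_{H_j}$. For $j=\infty$ this proves uniqueness.

Let $j<\infty$. Consider $v\mapsto A_\Gamma v-v_s/H_j$ as an operator from the Banach space $\{v\in C_b((0,\infty)) : v_s/H_j\in C_b((0,\infty))\}$ to $C_b((0,\infty))$. Since $[f]_{H_j}\leq(1+j)\norm f$, it is bounded from below, uniformly in $q\in[0,1]$. For $q=0$ it is onto, with inverse
\[
v(s)=\int_s^\infty H_j(t)f(t)\exp\Big(-\int_s^tH_j\Big)\dd t .
\]
By the method of continuity \cite[Theorem~5.2]{GT}, it is onto for every $q$. If $f$ is continuous and $[f]_H<\infty$, the solutions are bounded by $C[f]_H$ and locally Lipschitz, uniformly in $j$. A subsequence converges to a solution of \eqref{eq:truncated} with $j=\infty$.

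Now define
\[
y(s)=\Omega\sigma\int_s^\infty\exp\Big(-\int_s^tH\Big)\dd t,\qquad w^0=1-y .
\]
Then $w^0_s=H(w^0-1)+\Omega\sigma$. The part of $\Gamma$ where $\sigma r\leq1$ has length at most $C/\sigma$. Hence \eqref{est:H} gives $0\leq y\leq C/(1+\sigma r)$, and then $|y_s|=|Hy-\Omega\sigma|\leq C\sigma$. Because $A1=1$, it follows that
\[
|w^0-Aw^0|\leq C\min\Big(\sigma,\frac1{1+\sigma r}\Big)\leq\frac{C\sigma}{1+H}.
\]
By Lemma~\ref{lem:curved}, $f=w^0-A_\Gamma w^0$ satisfies $[f]_H\leq C\sigma$. Let $v$ solve \eqref{eq:truncated} with this $f$ and $j=\infty$. Then $w=w^0+v$ solves \eqref{eq:step}, and $\norm v\leq C\sigma$. Finally, $w-A_\Gamma w=f+v-A_\Gamma v=O(\sigma)$.
\end{proof}

\subsection{Purely periodic sources}\label{sec:periodic}

We return to the undilated spiral $\Gamma=\Gamma^J$. For small $\mu$, the potential $G_\mu*\dG$ is of order $\mu^{-2}$. Its purely periodic part is smaller by a factor $\mu$.

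\begin{lem}\label{lem:periodic}
Let $\mu>0$, and let $g=g(r)$ satisfy $|g|\leq1$. If $\mu<1$, assume also $|g'|\leq\mu$. Then
\[
\norm{G_\mu*\PC(g\dG)}+\norm{G_\mu*\PC(\kappa\dG)}\leq C/\mu .
\]
\end{lem}

\begin{proof}
For $\mu\geq1$ this follows from Lemma~\ref{lem:geometry}(iv). For $\mu<1$ it then suffices to treat the kernel $G_\mu-G_1$. Fix $x\in\R^2$ and put $\psi=\PC[(G_\mu-G_1)(x-\cdot)]$. We have to estimate $\int_\Gamma\psi g\dd s$ and $\int_\Gamma\psi\kappa\dd s$. Let
\[
\Phi_0(y)=\frac{e^{-\mu|x-y|/2}}{(\mu(1+|x-y|))^{1/2}},\qquad
\Phi_1(y)=\frac{e^{-\mu|x-y|/2}}{1+|x-y|},\qquad \Psi_i=\Phi_i+\PP\Phi_i .
\]
The logarithmic singularities of $G_\mu$ and $G_1$ cancel, and the standard bounds for $K_0$ and $K_0'$ give $|\psi|\leq C\Psi_0$ and $|\nabla\psi|\leq C\Psi_1$. Moreover, $\psi(0)=0$. The functions $\Psi_i$ change by at most a bounded factor over bounded distances. Hence Lemma~\ref{lem:geometry}(iii) yields
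\begin{equation}\label{est:majorant}
\int_\Gamma\Big(\Psi_1+\mu\Psi_0+\frac{\Psi_0}{1+r}\Big)\dd s
\leq C\int_{\R^2}\Big(\Phi_1+\mu\Phi_0+\frac{\Phi_0}{1+|y|}\Big)\dd y\leq\frac C\mu .
\end{equation}
For the last term we used that, by rearrangement, its integral is largest for $x=0$.

Divide $\Gamma$ into the turns $\Gamma_j=\{2\pi j\leq\Theta<2\pi(j+1)\}$, and let $r_j$ be the radius at which $\Gamma_j$ begins. The turn $\Gamma_0$ contributes $O(1)$ to $\int_\Gamma\psi g\dd s$, because $\psi(0)=0$ and $|\nabla\psi|\leq C$. On $\Gamma_j$ with $j\geq1$ we have $r=r_j+O(1)$ and
\[
\frac{\mathrm{d}s}{\mathrm{d}\Theta}=\frac{r^2}h=r_j+O(1),\qquad g=g(r_j)+O(\mu),\qquad \psi(\gamma)=\psi(r_je^{i\Theta})+O(\Psi_1(\gamma)).
\]
Since $\int_0^{2\pi}\psi(r_je^{i\theta})\dd\theta=0$, the leading term of $\int_{\Gamma_j}\psi g\dd s$ vanishes. The sum of the errors is bounded by a multiple of \eqref{est:majorant}.

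For the second integral we write $\kappa=\Theta_s-(\frac\pi2-\varphi)_s$ and integrate by parts. By Lemma~\ref{lem:geometry}(i),
\[
\Big|\int_\Gamma\psi\kappa\dd s\Big|\leq C\int_\Gamma\frac{\Psi_0+\Psi_1}{1+r}\dd s\leq\frac C\mu .\qedhere
\]
\end{proof}

\subsection{The diffusion problem with an absorbing step}\label{sec:robin}

The next proof uses correctors of the kind familiar from the homogenization of potentials; compare \cite{CM}.

\begin{lem}\label{lem:robin}
There is $\varepsilon_1>0$ with the following property. Let $J\in\JJ$, let $(\Omega,\Gamma)$ be given by Lemma~\ref{lem:local}, and let $a,b>0$ satisfy $b/\sqrt{a^2+b}\leq\varepsilon\leq\varepsilon_1$. Then the bounded solution of
\begin{equation}\label{eq:robin}
-\Delta z+a^2z+b(1+z-\kappa)\dG=\frac{b\,\Omega}{2\pi}
\end{equation}
satisfies $\norm z\leq1$ and $\norm{\PC z}\leq C\varepsilon$.
\end{lem}

\begin{proof}
Put $L=-\Delta+a^2+b\dG$ and $\mu=\sqrt{a^2+b}$. By \eqref{eq:local}, $\Omega/2\pi=(J-\kappa)\rho$. In view of \eqref{eq:mean}, equation \eqref{eq:robin} reads
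\[
Lz=b(J-1)\rho-b\,\PC\big((1-\kappa)\dG\big).
\]
Let $Z$ be the bounded solution of $-\Delta Z+a^2Z+b\rho Z=b(J-1)\rho$. By Lemma~\ref{lem:comparison}, it is radial and $|Z|\leq\frac16$. Hence $|(rZ')'|\leq C\mu^2(1+r)$.

If $\mu<1$, this implies $|Z'|\leq C\mu$. Indeed, for $r\leq2/\mu$ we integrate from the origin. For $r>2/\mu$ we integrate from a point of $(r-1/\mu,r)$ at which $|Z'|\leq\mu$, which exists by the mean value theorem. Lemma~\ref{lem:periodic} now shows that
\[
\xi=b\,G_\mu*\PC\big((1+Z-\kappa)\dG\big),\qquad \xi_1=b\,G_\mu*\PC\dG
\]
satisfy $\norm\xi+\norm{\xi_1}\leq Cb/\mu\leq C\varepsilon$.

We have $L(z-Z)=-b\,\PC((1+Z-\kappa)\dG)$ and $L=(-\Delta+\mu^2)+b(\dG-1)$. Therefore
\begin{align*}
L(z-Z+\xi)&=b\,\xi\,(\dG-1),\\
L(2-\xi_1)&=2a^2+b(1-\xi_1)\dG+b(\rho+\xi_1).
\end{align*}
The first right-hand side is at most $C\varepsilon b(1+\dG)$ in absolute value. Since $\rho\geq C^{-1}$, the second is at least $C^{-1}b(1+\dG)$ if $\varepsilon_1$ is small. Lemma~\ref{lem:comparison} gives $|z-Z+\xi|\leq C\varepsilon(2-\xi_1)$. Thus $\norm{z-Z}\leq C\varepsilon$. Both assertions follow, because $|Z|\leq\frac16$ and $\PC Z=0$.
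\end{proof}

\section{The nonlinear problem}

We begin with the far field, which is needed to identify the pitch in the existence theorems.

\begin{proof}[Proof of Theorem~\ref{thm:farfield}]
We have $c=\sigma-G*(V\dG)\leq\sigma$, and Lemma~\ref{lem:geometry}(iv) applies to this potential. Let $\ell^-$ and $\ell^+$ be the lower and the upper limit of $r(\theta+2\pi)-r(\theta)$ as $\theta\to\infty$. By Lemma~\ref{lem:geometry}(i), $0<\ell^-\leq\ell^+<\infty$. Set
\[
W(\ell)=\frac{\sigma}{\beta+\frac12\coth(\ell/2)} .
\]
We claim that all limit points of $\int_s^{s+1}V$ as $s\to\infty$ lie in $[W(\ell^-),W(\ell^+)]$.

Let $s_i\to\infty$. By a rigid motion, move $\gamma(s_i)$ to the origin and the radial direction at this point to the $x_1$-direction. By Lemma~\ref{lem:geometry}, along a subsequence the curves converge locally in $C^1$ to lines $\{x_1=X_j\}$, $j\in\Z$, with $X_0=0$ and $X_{j+1}-X_j\in[\ell^-,\ell^+]$. We may assume that $c$ converges locally uniformly to a function $c_\infty$, and that $V$ converges weakly-$*$ to a function $V_j$ on the $j$-th line. The curvature is bounded and is the derivative of the tangent angle, so it converges weakly-$*$ to zero. Hence
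\[
-\Delta c_\infty+c_\infty=\sigma-\sum_jV_j\,\delta_{\{x_1=X_j\}},\qquad c_\infty=\beta V_j\quad\text{on }\{x_1=X_j\}.
\]

Let $d$ be the difference of $c_\infty$ and one of its translates in the $x_2$-direction. We test the equation for $d$ with $d\zeta^2$ as in Lemma~\ref{lem:comparison}. The line integrals have the favourable sign, so $d=0$. Thus $c_\infty$ depends only on $x_1$, and each $V_j$ is constant. Solving the ordinary differential equation between the lines, we obtain, with $\ell_j^\pm=|X_{j\pm1}-X_j|$,
\[
V_j=\sum_\pm\Big((\sigma-\beta V_j)\tanh\frac{\ell_j^\pm}2+\frac{\beta(V_{j\pm1}-V_j)}{\sinh\ell_j^\pm}\Big).
\]
Here $\sigma-\beta V_j\geq0$. Along indices for which $V_j$ tends to $V^+=\sup_jV_j$, we find $V^+\leq2(\sigma-\beta V^+)\tanh(\ell^+/2)$, that is, $V^+\leq W(\ell^+)$. In the same way, $\inf_jV_j\geq W(\ell^-)$. Since $\int_{s_i}^{s_i+1}V\to V_0$, the claim follows.

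Fix $t>0$. The arc between the angles $\theta$ and $\theta+t$ has length $(t+o(1))r(\theta)$. By \eqref{eq:geometry}, the integral of $V$ over it equals $\frac\omega2(r(\theta+t)^2-r(\theta)^2)$. So all limit points of $\omega(r(\theta+t)-r(\theta))/t$ lie in $[W(\ell^-),W(\ell^+)]$. For $t=2\pi$ this gives
\[
\frac{W(\ell^-)}{\ell^-}\leq R\leq\frac{W(\ell^+)}{\ell^+}.
\]
The function $W(\ell)/\ell$ is strictly decreasing. Therefore $\ell^-=\ell^+=:\lambda$ and $R\lambda=W(\lambda)$, which is \eqref{eq:dispersion}. The statement for general $t$ now follows.
\end{proof}

In both existence proofs we use the Schauder--Tychonoff theorem: a continuous map of the closed convex set $\JJ$ into a compact subset of $\JJ$ has a fixed point.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $q=1/(2\beta+1)$. For $J\in\JJ$, let $\Gamma=\sigma^{-1}\Gamma^J$, and let $w$ be the solution from Lemma~\ref{lem:step}. Define $TJ$ by
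\[
(TJ)(\sigma r(s))=1+w(s)-A_\Gamma w(s).
\]
Then $\norm{TJ-1}\leq C\sigma$, so $T$ maps $\JJ$ into itself if $\sigma_0$ is small.

For fixed $\sigma$, the functions $w$ are bounded and, by \eqref{eq:step}, locally Lipschitz, uniformly in $J$. By Lemma~\ref{lem:geometry}(iv), the functions $A_\Gamma w$ are locally equicontinuous. Hence $T(\JJ)$ is relatively compact. If $J_i\to J$, then by Lemma~\ref{lem:local} every limit point of the corresponding $w_i$ is a bounded solution of \eqref{eq:step} for $J$. Here the tails of the integrals in \eqref{eq:AGamma} are uniformly small by Lemma~\ref{lem:geometry}(iii). Uniqueness in Lemma~\ref{lem:step} shows that $T$ is continuous.

Let $J$ be a fixed point and put $u=\Omega\sigma m$. On $\Gamma$, equation \eqref{eq:local} becomes $\kappa=\sigma(J-u)$, where $J$ is evaluated at $\sigma r$. Together with $m_s=1-\kappa h$, this gives
\[
u_s=H(u-J)+\Omega\sigma .
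\]
Since $A_\Gamma w-1=w-J$, the function $w$ solves the same equation. The difference $w-u$ is bounded and satisfies $(w-u)_s=H(w-u)$, so it vanishes. In particular, $w(0)=u(0)=0$, and the last term in \eqref{eq:AGamma} drops out.

Set $\omega=2q\Omega\sigma^2$, $V=\omega m=2q\sigma u$ and $c=\sigma-G*(V\dG)$. Since $1-q=2q\beta$, we obtain
\[
\kappa=\sigma(J-u)=\sigma(1-A_\Gamma u)=c-\beta V\qquad\text{on }\Gamma .
\]
Thus $(\omega,\Gamma,c)$ is a rotating solution. It is Archimedean by Theorem~\ref{thm:farfield}. Because $\norm{J-1}\leq C\sigma$, the formulas for $R$ and $\lambda$ follow from \eqref{est:Omega} and \eqref{est:pitch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kinetic}]
For $J\in\JJ$, let $(\Omega,\Gamma^J)$ be given by Lemma~\ref{lem:local}. Define $\bar c>0$, $a$ and $b$ by
\begin{equation}\label{eq:balance}
\bar c+\frac{\Omega\,\bar c^{\,2}}{2\pi\beta}=\sigma,\qquad a=\frac1{\bar c},\qquad b=\frac1{\beta\bar c}.
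\end{equation}
The number $\bar c$ will be the angular mean of the concentration. Since $\Omega<2$, we have $\beta^3(\beta+\sigma)\leq(\beta^2+\beta\bar c)^2$, and hence
\[
\frac b{\sqrt{a^2+b}}=\frac1{\sqrt{\beta^2+\beta\bar c}}\leq\varepsilon .
\]
Let $z$ be the solution of \eqref{eq:robin} for $\Gamma^J$, and set
\[
(TJ)(r)=1+(\PC z)\big(re^{i\Theta(r)}\big).
\]
By Lemma~\ref{lem:robin}, $\norm{TJ-1}\leq C\varepsilon$. So $T$ maps $\JJ$ into itself if $\varepsilon_0$ is small.

For fixed $\sigma$ and $\beta$, the numbers $a$ and $b$ depend continuously on $\Omega\in[\frac18,2]$. As $\norm z\leq1$, Lemma~\ref{lem:geometry}(iv) bounds $z$ in $C^{1/2}(\R^2)$ and in $H^1_{\mathrm{loc}}$, uniformly in $J$. Hence $T(\JJ)$ is relatively compact. Continuity of $T$ follows from Lemma~\ref{lem:local} and from uniqueness in Lemma~\ref{lem:comparison}.

Let $J$ be a fixed point. On $\Gamma^J$ we then have $1+z-\kappa=J-\kappa+\PP z=\Omega m+\PP z$. Thus \eqref{eq:robin} becomes
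\begin{equation}\label{eq:fixed}
-\Delta z+a^2z+b(\PP z)\,\delta_{\Gamma^J}=b\,\Omega\Big(\frac1{2\pi}-m\,\delta_{\Gamma^J}\Big).
\end{equation}
By \eqref{eq:mean}, the right-hand side has angular mean zero. Applying $\PP$, we get $(-\Delta+a^2+b\rho)\PP z=0$. Lemma~\ref{lem:comparison} yields $\PP z=0$. Consequently, the third term in \eqref{eq:fixed} vanishes, and $\kappa+\Omega m=1+z$ on $\Gamma^J$.

Now put
\[
\Gamma=\bar c^{\,-1}\Gamma^J,\qquad \omega=\frac{\Omega\,\bar c^{\,2}}\beta,\qquad c(x)=\bar c\,\big(1+z(\bar cx)\big).
\]
The relation $\kappa+\Omega m=1+z$ turns into $\kappa+\beta V=c$ on $\Gamma$. Multiplying \eqref{eq:fixed} by $\bar c^{\,3}$ and using \eqref{eq:balance}, we find
\[
-\Delta c+c=\bar c+\frac\omega{2\pi}-V\dG=\sigma-V\dG .
\]
So $(\omega,\Gamma,c)$ is a rotating solution, and it is Archimedean by Theorem~\ref{thm:farfield}.

With $\tilde\sigma_1=\pi\beta/\Omega$ we have $R=\bar c^{\,2}/(2\tilde\sigma_1)$ and $\bar c+R=\sigma$. Solving for $R$ gives
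\[
R=\frac{2\sigma^2}{\big(\sqrt{\tilde\sigma_1}+\sqrt{\tilde\sigma_1+2\sigma}\big)^2}.
\]
Since $\norm{J-1}\leq C\varepsilon$, estimates \eqref{est:Omega} and \eqref{est:pitch} yield $\tilde\sigma_1=\sigma_1(1+O(\varepsilon))$ and $\lambda=\frac{2\pi}{\Omega_0\bar c}(1+O(\varepsilon))$. Together with $\bar c=\sqrt{2\tilde\sigma_1R}$, these are the asserted formulas.
\end{proof}

\end{document}
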